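\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,latexsym}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}
\def\es{\,\lrcorner\,}
\def\we{\wedge}
\def\CK{\mathcal{CK}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\so{\mathfrak{so}}
\def\SO{\mathrm{SO}}
\def\Ric{\mathrm{Ric}}
\def\Span{\mathrm{span}}
\def\proof{\noindent{\bf Proof.}\hskip2mm}
\def\qed{\quad$\Box$\medskip}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}[Pro]{Lemma}
\newtheorem{The}[Pro]{Theorem}
\newtheorem{Definition}[Pro]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The submaximal number of conformal Killing forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest possible dimension of the space of conformal Killing $p$-forms, $2\le p\le n-2$, on a connected Riemannian $n$-manifold which is not conformally flat. It is $\binom{n+2}{p+1}-3\binom np$, with three exceptions coming from $\C P^2$ and $\C P^3$. We also describe the extremal metrics near every point with non-zero Weyl tensor, and we find the corresponding sharp bound in every indefinite signature.
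\end{abstract}

\section{Introduction}

A $p$-form $\psi$ on a Riemannian manifold $(M^n,g)$ is a {\it conformal Killing form} if there are forms $\alpha$ and $\beta$ such that
\begin{equation}\label{ck}
\nabla_X\psi\;=\;X\es\alpha\;+\;X\we\beta
\end{equation}
for all tangent vectors $X$. Here vectors are identified with $1$-forms, and necessarily $\alpha=\frac1{p+1}d\psi$ and $\beta=-\frac1{n-p+1}d^*\psi$. U.~Semmelmann proved in \cite{S} that on a connected manifold the space $\CK^p(M)$ of these forms has dimension at most $\binom{n+2}{p+1}$. The sphere attains this value, and for $2\le p\le n-2$ only conformally flat manifolds can do so. This leaves the question of how many conformal Killing forms can exist once the Weyl tensor is not identically zero.

For conformal vector fields, i.e.\ in the degrees $1$ and $n-1$, this is the classical {\it gap problem}. In Riemannian signature it goes back to I.~P.~Egorov, and its solution for $n\ge4$ in all signatures is due to B.~Kruglikov and D.~The \cite{KT} and to B.~Doubrov and D.~The \cite{DT}. J.~Gregorovi\v c and J.~\v Silhan \cite{GrS} solved the same problem for almost Einstein scales and normal conformal vector fields. In the remaining degrees there are a conformally invariant prolongation \cite{GoS}, a procedure for bounding the number of Killing forms of a given metric \cite{HY}, and classifications on special classes of compact manifolds (cf.~\cite{MS1}, \cite{MS2}, \cite{MS3}). In dimension four the integrability conditions were worked out by M.~Dunajski and P.~Tod \cite{DuT}. We know of no previous determination of the gap in these degrees for $n\ge5$.

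Our main result, Theorem~\ref{main}, solves the gap problem for all $n$ and all $2\le p\le n-2$. If $M$ is not conformally flat, then the dimension of $\CK^p(M)$ is at most
$$
B(n,p)\;:=\;\binom{n+2}{p+1}-3\binom np\;=\;\binom{n-1}{p+1}+\binom{n-1}{p-2},
$$
except for $(n,p)=(4,2)$, where the bound is $9$, and for $(n,p)=(6,2),(6,4)$, where it is $16$. All these bounds are attained on compact manifolds. In the middle degree $B(n,p)$ is asymptotically one quarter of the bound of \cite{S}.

Our second result concerns the case of equality. Near a point with non-zero Weyl tensor an extremal metric is conformal to the product of a surface and a space form, or, in the three exceptional cases, to a complex space form (Theorem~\ref{equality}). Finally, in Theorem~\ref{indef} we obtain the sharp bounds for indefinite metrics.

As in \cite{KT} and \cite{DT}, we estimate the dimension by the space of possible leading terms at a point, which depends only on the Weyl tensor. For forms this space is not a Lie algebra, so that the theory of subalgebras used in \cite{DT} is not available. Instead we regard the Weyl tensor as a quadratic function of isotropic planes. For $n\ge6$ we show that it is either the square of a $2$-form or degenerates to one particular tensor, and in both cases the leading terms can be counted.

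\section{The curvature condition}\label{cond}

Throughout, $M$ is connected and $2\le p\le n-2$. We will use three facts from \cite{S}, which hold in any signature (cf.~\cite{GoS}). If $\psi$ is a conformal Killing form for $g$, then $e^{(p+1)f}\psi$ is one for $e^{2f}g$. The Hodge star operator preserves conformal Killing forms. A conformal Killing form is determined by the values of $\psi$, $d\psi$, $d^*\psi$ and $dd^*\psi$ at one point. In particular, restriction to an open subset is injective. Since $B(n,p)=B(n,n-p)$, we may work on a small oriented neighbourhood of a point when proving upper bounds, and we will then always assume
$$
2\;\le\;p\;\le\;n/2 .
$$

Let $V$ be a complexified tangent space, with its complex bilinear form. A subspace is {\it isotropic} if this form vanishes on it. We identify $\Lambda^2V$ with $\so(V)$, acting on forms by $(a\we b)\cdot\psi=b\we(a\es\psi)-a\we(b\es\psi)$. For a $2$-form $\xi$ we write $\ker\xi$ for its kernel in $\Lambda^pV$.

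The conformal Killing forms of flat space are polynomial maps $V\to\Lambda^pV$. They form the space $\cC_0\oplus\cC_1\oplus\cC_2$, where $\cC_0$ consists of the constants, and $\cC_1$ and $\cC_2$ consist of the maps
$$
\sigma_{\alpha,\beta}(x)=x\es\alpha+x\we\beta
\qquad\mbox{resp.}\qquad
\Psi_\gamma(x)=\la x,x\ra\,\gamma-2\,x\we(x\es\gamma).
$$
The forms $\alpha,\beta,\gamma$ have degrees $p+1$, $p-1$, $p$ and are determined by these maps. Note that
\begin{equation}\label{deriv}
\partial_v\Psi_\gamma\;=\;2\,\sigma_{v\we\gamma,\,-v\es\gamma},
\end{equation}
and that for a unit vector $x$ the form $\Psi_\gamma(x)$ is the reflection of $\gamma$ in $x^\perp$.

We consider an algebraic curvature tensor as a symmetric map $R:X\we Y\mapsto R_{X,Y}$ of $\Lambda^2V$.

\begin{Definition}
Let $K(R)$ be the space of all $\psi\in\Lambda^pV$ such that $(R_{X,Y}\cdot\psi)|_P=0$ for every isotropic $p$-plane $P$ and all $X,Y\in P$. For a subspace $K\subset\Lambda^pV$ let $\cP_j(K)$ be the space of elements of $\cC_j$ with values in $K$, and let $\cP(K)=\bigoplus_j\cP_j(K)$. We abbreviate $\cP_j(K(R))$ and $\cP(K(R))$ to $\cP_j(R)$ and $\cP(R)$.
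\end{Definition}

The space $\cP(K)$ is closed under partial derivatives. For $2j\le d$ the volume elements of isotropic $j$-planes span $\Lambda^j\C^d$. Applying this to $e^\perp/e$ we see that $K(R)=L(R)^\perp$, where
\begin{equation}\label{L}
L(R)=\Span\{R_{X,Y}\cdot(X\we Y\we\eta)\;:\;e=\Span(X,Y)\mbox{ isotropic},\ \eta\in\Lambda^{p-2}e^\perp\}.
\end{equation}

The tensor $R$ differs from its Weyl part $W$ by a tensor of the form
\begin{equation}\label{ricci}
X\we Y\;\mapsto\;hX\we Y+X\we hY,\qquad h\mbox{ symmetric}.
\end{equation}
For $X,Y\in P$ the right hand side maps $P$ to itself with trace zero. Hence $K(R)=K(W)$. The function $q_R(e)=\la R(e),e\ra$, defined on the bivectors $e$ of isotropic planes, also depends only on $W$. It determines $W$, because the Weyl tensors form an irreducible $\mathrm O(V)$-module. For $p=2$ the identity $\la R(e)\cdot\psi,e\ra=\la R(e),\psi\cdot e\ra$ shows that
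\begin{equation}\label{stab}
K(R)\;=\;\{\psi\in\so(V):\psi\cdot q_R=0\}\;=\;\{\psi\in\so(V):\psi\cdot W=0\}.
\end{equation}

If $n=2p$, there are two families of isotropic $p$-planes, whose volume elements span the two eigenspaces $\Lambda^p_\pm$ of the Hodge star operator. Thus $K(R)$, $\cC_j$ and $\cP_j(R)$ split into two summands according to the values. We denote them by superscripts $\pm$. They are interchanged by any reflection preserving $R$.

\begin{Pro}\label{leading}
For every point $o\in M$ we have $\dim\CK^p(M)\le\dim\cP(W_o)$. If equality holds, then every non-zero element of $\cP_j(W_o)$ is the leading term at $o$ of a complex valued conformal Killing form.
\end{Pro}
\proof
Differentiating (\ref{ck}) gives
\begin{equation}\label{curv}
R_{X,Y}\cdot\psi=Y\es\nabla_X\alpha-X\es\nabla_Y\alpha+Y\we\nabla_X\beta-X\we\nabla_Y\beta .
\end{equation}
The right hand side vanishes on every isotropic $p$-plane containing $X$ and $Y$. So $\psi$ lies in $K(R)$ at each point. This is the curvature condition of \cite{Ka} and \cite{S}.

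Now expand $\psi\ne0$ in normal coordinates at $o$, using an orthonormal frame. Its leading term has degree $j\le2$, since $\psi$ is determined by its $2$-jet. The terms of lowest order in (\ref{ck}) show that it belongs to $\cC_j$. The terms of lowest order in the curvature condition show that it has values in $K(R_o)$. Hence the graded space associated with the filtration of $\CK^p(M)\otimes\C$ by the order of vanishing at $o$ embeds into $\cP(W_o)$.
\qed

We say that $R$ {\it degenerates} to $R_0$ if $R_0$ lies in the closure of the orbit of $R$ under $\C^*\times\SO(V)$. Since $\cP_j(R)$ is the kernel of a linear map depending linearly on $R$, we then have
\begin{equation}\label{semi}
\dim\cP_j(R)\;\le\;\dim\cP_j(R_0),
\end{equation}
and likewise for $\cP_j^\pm$ if $n=2p$.

\section{Examples with many conformal Killing forms}\label{examples}

Both constructions of this section are due to A.~Moroianu and U.~Semmelmann (cf.~\cite{MS1}, \cite{MS2}). We recall them in order to count the forms, and we note that they work in any signature.

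\begin{Pro}\label{product}
Let $\Sigma$ be an oriented surface and let $F^{n-2}$ be a simply connected space of constant curvature $c$. Then $\dim\CK^p(\Sigma\times F)\ge B(n,p)$. The product is not conformally flat unless $\Sigma$ has constant curvature $-c$.
\end{Pro}
\proof
For $j\le n-2$ there are $\binom{n-1}{j+1}$ independent $j$-forms on $F$ satisfying (\ref{ck}) with $\beta=0$. Their pull-backs satisfy the same equation. We take those of degree $p$ together with the Hodge duals of those of degree $n-p$. The latter contain the volume form of $\Sigma$ as a factor, so all these forms are independent. The last statement is classical.
\qed

\begin{Pro}\label{cp}
A simply connected K\"ahler manifold $M^{2m}$, $m\ge2$, of constant non-zero holomorphic sectional curvature satisfies $\dim\CK^2(M)\ge(m+1)^2$.
\end{Pro}
\proof
Let $\omega$ be the K\"ahler form and let $\kappa$ be a holomorphic Killing vector field, with $df(X)=\omega(X,\kappa)$. Since $\nabla_X\nabla\kappa=R_{X,\kappa}$, a constant multiple $A$ of $d\kappa$ satisfies $\nabla_XA=X\we\kappa+JX\we J\kappa+2\omega(X,\kappa)\omega$. Therefore
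$$
\nabla_X(A-3f\omega)\;=\;X\es(\omega\we J\kappa)+X\we\kappa .
$$
The fields $\kappa$ form a space of dimension $m^2+2m$, and $\omega$ is one further solution.
\qed

\section{Special curvature tensors}\label{special}

In this section $n\ge5$. We will estimate $\dim\cP(R)$ for two types of curvature tensors. The counting rests on the following lemma, which is valid in all dimensions and degrees and is proved in the appendix.

For an isotropic subspace $N$ of dimension $r$ we choose a decomposition $V=N\oplus N^*\oplus U$, with $N^*$ isotropic and $U=(N\oplus N^*)^\perp$. We let $\Omega\in N^*\we N$ be the $2$-form with $X\es\Omega=X$ for all $X\in N$.

\begin{Lem}\label{linear}
Consider the pairs of forms $(\alpha,\beta)$ of degrees $p+1$ and $p-1$ such that $\sigma_{\alpha,\beta}$ vanishes on a given subspace $H$.
\begin{enumerate}
\item If $H$ is not isotropic and has dimension $d$, they are the pairs with $X\es\alpha=0=X\we\beta$ for all $X\in H$. They form a space of dimension $\binom{n-d}{p+1}+\binom{n-d}{n-p+1}$.
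\item If $H=N$ is isotropic of dimension $r$, they are the sums of pairs
$$
[j,\nu]:=(\Omega^j\we\nu,\;-j\,\Omega^{j-1}\we\nu),\qquad j\ge0,\quad\nu\in\Lambda^iN\otimes\Lambda U .
$$
The sum over $(i,j)$ is direct. The map $\nu\mapsto[j,\nu]$ is injective for $i+j\le r+1$ and zero otherwise.
\end{enumerate}
\end{Lem}

For any $2$-form $\xi$ we have
\begin{equation}\label{rot}
\xi\cdot(\sigma_{\alpha,\beta}(x))\;=\;\sigma_{\alpha,\beta}(\xi\cdot x)+\sigma_{\xi\cdot\alpha,\,\xi\cdot\beta}(x).
\end{equation}
Thus if $\sigma\in\cC_1$ has values in $\ker\xi$, the composition $\sigma\circ\xi$ is again in $\cC_1$.

\begin{Lem}\label{decomposable}
Let $\xi=a\we b\ne0$ and $E=\Span(a,b)$.
\begin{enumerate}
\item $\sigma_{\alpha,\beta}$ has values in $\ker\xi$ if and only if it vanishes on $E$ and $\xi\cdot\alpha=0=\xi\cdot\beta$.
\item $\Psi_\gamma$ has values in $\ker\xi$ if and only if $v\we\gamma=0=v\es\gamma$ for all $v\in E$.
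\item $K(\xi\otimes\xi)=\ker\xi$.
\item If $E$ is not isotropic, then $\dim\ker\xi=\binom{n-2}p+\binom{n-2}{p-2}$ and $\dim\cP(\ker\xi)=B(n,p)$.
\end{enumerate}
\end{Lem}
\proof
If $\sigma$ has values in $\ker\xi$, then $\sigma\circ\xi$ is an element of $\cC_1$ vanishing on $E^\perp$. This subspace is not isotropic, as $n-2>n/2$. So $\sigma\circ\xi=0$ by Lemma~\ref{linear}, and the first statement follows from (\ref{rot}).

If $\Psi_\gamma$ has values in $\ker\xi$, we apply this to its partial derivatives and get $\partial_v\Psi_\gamma=0$ for $v\in E$. By (\ref{deriv}) this is the stated condition. Conversely, the condition implies $\xi\cdot(\Psi_\gamma(x))=\Psi_{\xi\cdot\gamma}(x)+(\partial_{\xi\cdot x}\Psi_\gamma)(x)=0$.

The third statement holds since $\Lambda^2V$ is irreducible, so that $\xi|_P\ne0$ for a dense set of isotropic $p$-planes $P$.

If $E$ is non-degenerate, then $\ker\xi=\Lambda^pE^\perp\oplus(\xi\we\Lambda^{p-2}E^\perp)$. Otherwise $\xi=k\we u$ with $k$ null and $u\in V':=\Span(k,l)^\perp$, where $l$ is null and $\la k,l\ra=1$. Writing $\psi=k\we\psi_1+\psi_2+l\we k\we\psi_3+l\we\psi_4$ with $\psi_i\in\Lambda V'$, we find
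\begin{equation}\label{ker}
(k\we u)\cdot\psi=0\quad\Longleftrightarrow\quad u\es\psi_2+u\we\psi_3=0,\quad u\we\psi_4=0=u\es\psi_4 .
\end{equation}
For non-null $u$ the kernel has dimension $\binom{n-2}{p-1}+\binom{n-3}p+\binom{n-3}{p-3}$, which is the number claimed. Finally, for non-isotropic $E$ the first two statements and Lemma~\ref{linear} give $\dim\cP_1=\binom{n-2}{p+1}+\binom{n-2}{p-3}$ and $\cP_2=0$.
\qed

\begin{Lem}\label{count}
Let $r\in\{2,3\}$, let $k,u_1,\ldots,u_{r-1}$ be a basis of an isotropic subspace $N$, and put $\xi_a=k\we u_a$ and $K_r=\bigcap_a\ker\xi_a$. Then $\dim\cP_j(K_r)$ is the coefficient of $t^p$ in $(1+t)^{n-2r}f_j(t)$, where
$$
\begin{array}{c|c|c}
 & r=2 & r=3\\ \hline
f_0 & 1+2t+4t^2+2t^3+t^4 & 1+3t+6t^2+9t^3+6t^4+3t^5+t^6\\
f_1 & (t^{-1}+t^3)(1+t)^2+2t^2 & (t^{-1}+t^4)(1+t)^3+t^2+3t^3+t^4\\
f_2 & t^2 & t^3
\end{array}
$$
\end{Lem}
\proof
The factor $(1+t)^{n-2r}$ accounts for $\Lambda U$. We use (\ref{ker}) and apply Lemma~\ref{linear} to the span of the $u_a$ in $V'$. The contributions of $\psi_1$, of $(\psi_2,\psi_3)$ and of $\psi_4$ add up to
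$$
f_0\;=\;t(1+t)^{2r-2}+\sum_{i+j\le r}\binom{r-1}i\,t^{i+2j}+t^r .
$$

By Lemma~\ref{decomposable}, $\cP_1$ consists of the sums of pairs $[j,\nu]$ which are annihilated by the $\xi_a$. Such a pair is counted with $t^{i+2j-1}$. From $\xi_a\cdot\Omega=-2\xi_a$ we get
$$
\xi_a\cdot[j,\nu]\;=\;-2j\,[j-1,\xi_a\we\nu].
$$
So the types $(i,j)$ can be treated separately. All pairs with $j=0$ or $i+j=r+1$ are annihilated, and they contribute $(t^{-1}+t^{r+1})(1+t)^r$. For the other types the condition is $\xi_a\we\nu=0$. If $r=2$, this leaves the type $(1,1)$, which gives $2t^2$. If $r=3$, it leaves the type $(2,1)$, and the types $(1,1)$ and $(1,2)$ with $\nu\in k\we\Lambda U$. These give $3t^3+t^2+t^4$.

Finally, $\cP_2$ consists of the $\Psi_\gamma$ with $\gamma\in\Lambda^rN\otimes\Lambda U$.
\qed

With the notation of the case $r=3$, our first special tensor is the Weyl tensor
$$
R_0\;=\;\xi_1\otimes\xi_2+\xi_2\otimes\xi_1 .
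$$
Until Section~\ref{further}, the word {\it real} refers to a positive definite real form of $V$.

\begin{Pro}\label{generic}
Let $n\ge6$ and suppose that $R$ degenerates to $R_0$.
\begin{enumerate}
\item If $(n,p)\ne(6,3)$, then $\dim\cP(R)\le B(n,p)$. If $(n,p)=(6,3)$, then one of the spaces $\cP^\pm(R)$ has dimension at most $3$.
\item If $R$ is real, then $\dim\cP(R)<B(n,p)$ in all cases.
\end{enumerate}
\end{Pro}
\proof
We start with $p=2$. By (\ref{stab}), an element $\psi\in K(R_0)$ multiplies $\xi_1$ and $\xi_2$ by opposite scalars, i.e.
$$
\psi\cdot k=ak,\qquad\psi\cdot u_i=b_iu_i+c_ik,\qquad2a+b_1+b_2=0 .
$$
The $2$-forms annihilating $N$ are those in $\Lambda^2N^\perp$, so $\dim K(R_0)\le\binom{n-3}2+4$. For $\psi=\sigma_{\alpha,\beta}(x)$ with $\sigma_{\alpha,\beta}\in\cP_1(R_0)$, the coefficients $a,b_i,c_i$ are linear forms in $x$. We have $\la\psi\cdot v,x\ra=\la x,v\ra\beta(x)-\beta(v)\la x,x\ra$. This gives the following identities of quadratic forms:
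$$
(a-\beta)\,k=-\beta(k)\,g,\qquad(b_i-\beta)\,u_i+c_i\,k=-\beta(u_i)\,g .
$$
The left hand sides have rank at most $4$, so both sides vanish. Hence $a=\beta$, $b_i=\beta+t_ik$ and $c_i=-t_iu_i$ with constants $t_i$, and $4\beta=-(t_1+t_2)k$. If $t_1=t_2=0$, then $\beta=0$ and $\alpha\in\Lambda^3N^\perp$. Thus $\dim\cP_1(R_0)\le\binom{n-3}3+2$. If $\Psi_\gamma\in\cP_2(R_0)$, then (\ref{deriv}) shows $v\es\gamma\in\C k$ for all $v$, and so $\gamma=0$. Altogether
$$
\dim\cP(R)\;\le\;\tbinom{n-2}3+6\;<\;\tbinom{n-2}3+\tbinom{n-2}2+1\;=\;B(n,2).
$$

Now let $p\ge3$. For $\psi\in K(R_0)$ and $X,Y$ in an isotropic $p$-plane $P$ we have
$$
\xi_1(X,Y)\,(\xi_2\cdot\psi)|_P+\xi_2(X,Y)\,(\xi_1\cdot\psi)|_P=0 .
$$
If $\xi_1|_P$ and $\xi_2|_P$ are linearly independent, both forms $\xi_a\cdot\psi$ vanish on $P$. This condition on $P$ is Zariski open and holds when $P\supset N^*$. Unless $(n,p)=(6,3)$, each family of isotropic $p$-planes contains such a $P$, and we conclude that $K(R_0)\subset K_3$.

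The number $B(n,p)$ is the coefficient of $t^p$ in $(t^{-1}+t^2)(1+t)^{n-1}$. By Lemma~\ref{count}, for $n\ge7$ the difference $B(n,p)-\dim\cP(K_3)$ is therefore the coefficient of $t^p$ in
$$
(1+t)^{n-6}(1+4t+3t^2-3t^3+3t^4+4t^5+t^6)=(1+t)^{n-7}(1+5t+7t^2+7t^5+5t^6+t^7).
$$
It is at least $7\binom{n-7}{p-2}$. So it is non-negative, and it is positive except for $(n,p)=(7,3)$ and $(8,4)$.

In these two cases $\cP_2(K_3)\ne0$, and it suffices to prove $\cP_2(R)=0$ for real $R$. For real $\gamma\ne0$ and real $v\ne0$ the forms $v\we\gamma$ and $v\es\gamma$ cannot both vanish. Hence the derivatives (\ref{deriv}) span a space of dimension $n$. For $(7,3)$, Lemma~\ref{count} gives $\dim\cP_1(R)\le5$, so that $\cP_2(R)=0$. For $(8,4)$ it gives $\dim\cP_1(K_3)=10$. A reflection in a vector of $U$ preserves $K_3$, so $\dim\cP_1^\pm(R)\le5$. The spaces $\Lambda^4_\pm$ are real, and again $\cP_2^\pm(R)=0$.

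It remains to consider $(n,p)=(6,3)$. We choose the signs such that $\gamma=k\we u_1\we u_2\in\Lambda^3_+$. As $\gamma|_{N^*}\ne0$ and $\Lambda^3_+$ is irreducible, a form in $\Lambda^3_+$ which vanishes on all planes in the family of $N^*$ is zero. The argument above therefore gives $K^+(R_0)\subset K_3$. We have $\dim\cP(K_3)=13$. The subspace $\cP^-(K_3)$ contains $\Psi_\gamma$, its three independent first derivatives, and its values. Since $\Psi_\gamma$ is a non-zero $\mathrm{SL}(N)$-equivariant quadratic map on $V/N$, these values span a copy of $\mathrm{Sym}^2(V/N)$. Hence $\dim\cP^+(R)\le13-1-3-6=3$. For real $R$ complex conjugation interchanges $\cP^+(R)$ and $\cP^-(R)$, and so $\dim\cP(R)\le6<10=B(6,3)$.
\qed

The second type of special tensors are the {\it squares} of $2$-forms. For $\omega\in\Lambda^2V$ we write $JX=X\es\omega$ and define a curvature tensor by
$$
R^\omega_{X,Y}\;=\;2\,\omega(X,Y)\,\omega+JX\we JY .
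$$
It satisfies $q_{R^\omega}(e)=3\,\omega(e)^2$. For decomposable $\omega$ it equals $3\,\omega\otimes\omega$ and is covered by Lemma~\ref{decomposable}. We say that a real $\omega\ne0$ is {\it of K\"ahler type} if $J^2$ is a multiple of the identity.

\begin{Pro}\label{squares}
Let $n\ge6$ and let $\omega$ be a real $2$-form which is not decomposable. If $\omega$ is not of K\"ahler type, then $\dim\cP(R^\omega)<B(n,p)$. If it is of K\"ahler type and $n=2m$, then $\dim\cP(R^\omega)\le(m+1)^2$, and $\cP(R^\omega)=0$ for odd $p$.
\end{Pro}
\proof
We write $K$, $L$, $\cP_j$ for the spaces belonging to $R^\omega$, and we first show that
\begin{equation}\label{Kker}
K\;\subset\;\ker\omega .
\end{equation}
For $p=2$ this follows from (\ref{stab}), so let $p\ge3$. Choose a basis $z_{\pm1},\ldots,z_{\pm m}$ of $V$, supplemented by $z_0$ if $n$ is odd, with $\la z_i,z_j\ra=\delta_{i,-j}$ and $Jz_i=\lambda_iz_i$. Then $\lambda_{-i}=-\lambda_i$. Put $h_i=z_i\we z_{-i}$.

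Let $i,j$ be non-zero indices of either sign with $|i|\ne|j|$. Let $E=\Span(z_{\pm i},z_{\pm j})$, and let $\omega_E=-\lambda_ih_i-\lambda_jh_j$ be the component of $\omega$ in $\Lambda^2E$. The vectors $X=z_i+tz_{-j}$ and $Y=z_j-tz_{-i}$ span an isotropic plane, and
$$
e:=X\we Y=z_i\we z_j-t(h_i+h_j)+t^2z_{-i}\we z_{-j},\qquad
R^\omega_{X,Y}=-t(\lambda_i+\lambda_j)(2\omega+\omega_E)+\lambda_i\lambda_j\,e .
$$
For $\eta\in\Lambda^{p-2}E^\perp$ we have $e\cdot(e\we\eta)=0$. Comparing powers of $t$ in (\ref{L}) we obtain
\begin{equation}\label{inL}
(2\omega+\omega_E)\cdot(z_i\we z_j\we\eta)\in L,\qquad\omega\cdot((h_i+h_j)\we\eta)\in L\qquad\mbox{if }\lambda_i+\lambda_j\ne0 .
\end{equation}

We have to show that $L$ contains every monomial in the $z_i$ on which $\omega$ has an eigenvalue $s\ne0$. Call an index $i$ unpaired if $z_i$ occurs in the monomial and $z_{-i}$ does not. Then $s$ is the sum of the $\lambda_i$ over the $r\ge1$ unpaired indices.

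Suppose that $r\ge2$. The numbers $\lambda_i+\lambda_j$, taken over all pairs of unpaired indices, add up to $(r-1)s$. So one of them is different from both $0$ and $-2s$, and the monomial lies in $L$ by (\ref{inL}).

Suppose that $r=1$. Since $3\le p\le n-3$, the monomial is $h_i\we\eta$ with $\eta\in\Lambda^{p-2}E^\perp$, for suitable $i$ and $j$. If $\lambda_i+\lambda_j\ne0$, then $(h_i+h_j)\we\eta\in L$ by (\ref{inL}). If $\lambda_i+\lambda_j=0$, then $z_{-i}\we z_{-j}$ commutes with $\omega$ and preserves $L$. It maps $z_i\we z_j\we\eta$, which is in $L$ by the previous case, to $-(h_i+h_j)\we\eta$. So this form is in $L$ in both cases. Replacing $j$ by $-j$ we also get $(h_i-h_j)\we\eta\in L$. This proves (\ref{Kker}).

By (\ref{rot}) and (\ref{Kker}), the space $\cP_1$ is invariant under $\sigma\mapsto\sigma\circ J$. Hence it is spanned by elements which vanish on all eigenspaces $V_\lambda$ of $J$ but one.

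Assume that $\omega$ is not of K\"ahler type. Let $\lambda\ne0$, and let $\sigma_{\alpha,\beta}\in\cP_1$ vanish on $H=\bigoplus_{\mu\ne\lambda}V_\mu$. Then $\dim H>n/2$, and Lemma~\ref{linear} gives $\beta=0$ and $\alpha\in\Lambda^{p+1}V_{-\lambda}$. The values of $\sigma_{\alpha,\beta}$ lie in $\Lambda^pV_{-\lambda}\cap\ker\omega=0$. So every element of $\cP_1$ vanishes on the image of $J$, which is non-degenerate of dimension $d\ge4$. By Lemma~\ref{linear},
$$
\dim\cP_1\;\le\;\tbinom{n-d}{p+1}+\tbinom{n-d}{n-p+1}\;<\;\tbinom{n-2}{p+1}+\tbinom{n-2}{p-3}.
$$
Moreover $\partial_v\Psi_\gamma=0$ for $\Psi_\gamma\in\cP_2$ and $v$ in the image of $J$. Taking $v$ non-null we get $\cP_2=0$.

Since $J^2$ is not scalar, there is a null vector $l$ such that $Jl$ is not null. Choose a null vector $k$ with $\la k,l\ra=1$. Let $g_t\in\SO(V)$ multiply $k$ by $t^{-1}$ and $l$ by $t$, and fix $V'=\Span(k,l)^\perp$. As $t\to0$, the form $t\,g_t\omega$ tends to $k\we u$, where $u$ is the $V'$-component of $Jl$. This vector is not null. So $\dim K\le\binom{n-2}p+\binom{n-2}{p-2}$ by (\ref{semi}) and Lemma~\ref{decomposable}. Adding the three estimates proves the first statement.

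Now let $\omega$ be of K\"ahler type. For odd $p$ we have $\ker\omega=0$, so let $p=2j$. Then $\ker\omega$ is the sum of the irreducible $\mathrm U(m)$-modules $\omega^{j-a}\we\Lambda^{a,a}_0$. For $a\ge2$ the highest weight vector of such a module is a combination of monomials with two unpaired indices belonging to the same eigenvalue. It lies in $L$ by (\ref{inL}), and so does the whole module. Therefore $\dim K\le\dim\Lambda^{1,1}=m^2$.

If $\sigma_{\alpha,\beta}\in\cP_1$ vanishes on the isotropic eigenspace $N=V_\lambda$, then $\omega$ acts on $(\alpha,\beta)$ by $\lambda$, according to (\ref{rot}). We apply Lemma~\ref{linear} with $\Omega$ a multiple of $\omega$ and find $(\alpha,\beta)=[j,\nu]$ with $\nu\in N$. Hence $\dim\cP_1\le2m$, and $\alpha\in\omega^j\we V$ for all elements of $\cP_1$.

Since $2j\le m$ and $m\ge3$, we have $j\le m-2$. So multiplication by $\omega^j$ is injective on forms of degree at most $2$. For $\Psi_\gamma\in\cP_2$ we get $v\we\gamma=\omega^j\we Av$ with a linear map $A$. Wedging with $v$ gives $v\we Av=0$. Thus $A$ is scalar and $\gamma\in\C\,\omega^j$. Altogether $\dim\cP\le m^2+2m+1$.
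\qed

\section{The dimension bound}\label{bound}

We can now state the main result.

\begin{The}\label{main}
Let $(M^n,g)$ be a connected Riemannian manifold which is not conformally flat, and let $2\le p\le n-2$. Then
$$
\dim\CK^p(M)\;\le\;
\begin{cases}
9&\mbox{if }(n,p)=(4,2),\\
16&\mbox{if }(n,p)=(6,2)\mbox{ or }(6,4),\\
\binom{n+2}{p+1}-3\binom np&\mbox{otherwise.}
\end{cases}
$$
Equality holds on $\C P^2$, on $\C P^3$ and on $S^2\times S^{n-2}$, respectively.
\end{The}

In view of Section~\ref{examples} only the inequality has to be proved. For $n\ge6$ the idea is that every Weyl tensor is covered by one of the two types of Section~\ref{special}. The dimensions $5$ and $4$ will be treated directly.

\begin{Pro}\label{dichotomy}
Let $n\ge6$ and let $W\ne0$ be a complex Weyl tensor. Then $W$ degenerates to $R_0$, or it is the Weyl part of $R^\omega$ for some $\omega\in\Lambda^2V$. If $W$ is real, then in the second case it is the Weyl part of $\pm R^\omega$ with $\omega$ real.
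\end{Pro}
\proof
Let $Z\subset\mathbb P(\Lambda^2V)$ be the variety of isotropic planes. It is the projectivized highest weight orbit of the adjoint representation. We use three classical facts about it. Its Picard group is torsion free. By the Borel--Weil theorem, $H^0(Z,\mathcal O(1))=\Lambda^2V$. The hyperplanes $\mathrm{Hom}(e,e^\perp/e)\subset T_eZ$ form a contact structure (cf.~\cite{Bo}).

A basis $l,y_1,y_2$ of an isotropic $3$-space determines a line in $Z$ through $l\we y_1$ and $l\we y_2$. The tangent vectors at $e$ of these lines are the elements of rank one with null image in $\mathrm{Hom}(e,e^\perp/e)$. They span the contact hyperplane, because $\dim e^\perp/e\ge2$.

The function $q=q_W$ is a non-zero section of $\mathcal O(2)$. Suppose first that its restriction to one of these lines has two simple zeros, say $l\we y_1$ and $l\we y_2$. Then $\la W(l\we y_1),l\we y_2\ra\ne0$. Let $k,u_1,u_2$ be the dual basis of a dual isotropic space. Consider the one-parameter subgroup with weights $2,1,1$ on $k,u_1,u_2$, the opposite weights on $l,y_1,y_2$, and weight zero on the orthogonal complement. Its highest weight space in $\Lambda^2V$ is spanned by $\xi_1$ and $\xi_2$. So it degenerates $W$ to a non-zero multiple of $R_0$.

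Suppose next that there is no such line. Let $D$ be an irreducible component of the divisor of $q$, with multiplicity $\mu$. A contact structure has no integral hypersurface. Hence one of our lines meets $D$ transversally at a smooth point which lies on no other component. The restriction of $q$ to this line is a quadratic polynomial with a zero of order exactly $\mu$. By our assumption $\mu=2$. The divisor of $q$ is therefore twice an effective divisor, whose line bundle must be $\mathcal O(1)$. It follows that $q=3\omega^2$ for a $2$-form $\omega$, i.e.\ $W$ is the Weyl part of $R^\omega$. If $W$ is real, then $\bar\omega=\pm\omega$, and so $\omega$ or $i\omega$ is real.
\qed

\noindent{\bf Proof of Theorem~\ref{main}.}
We fix a point $o$ with $W=W_o\ne0$. For $n\ge5$ we will prove the following more precise statement, which suffices by Proposition~\ref{leading}.
\begin{itemize}
\item[$(*)$] If $\dim\cP(W)\ge B(n,p)$, then $W$ is the Weyl part of $\pm R^\omega$ with $\omega$ real. Either $\omega$ is decomposable and $\dim\cP(W)=B(n,p)$, or $(n,p)=(6,2)$, the form $\omega$ is of K\"ahler type and $\dim\cP(W)\le16$.
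\end{itemize}
For $n\ge6$ this follows from Lemma~\ref{decomposable} and Propositions \ref{generic}, \ref{squares} and \ref{dichotomy}, because $(m+1)^2<\binom{2m-1}3\le B(2m,p)$ for $m\ge4$.

Let $n=5$ and $p=2$, so that $B(n,p)=5$. Here we work over $\R$. By (\ref{stab}), $K=K(W)$ is the Lie algebra of the stabilizer of $W$. A subalgebra of $\so(5)$ of dimension at least $5$ contains a standard $\so(4)$, which fixes no non-zero Weyl tensor. Thus $\dim K\le4$. Every non-zero $\sigma=\sigma_{\alpha,\beta}\in\cP_1(W)$ therefore vanishes on some vector $X\ne0$, which implies $X\es\alpha=0$ and $\beta\in\R X$. For $Y\perp X$ we get $\sigma(Y)\cdot X=-\beta(X)Y$. If $\beta\ne0$, a compact group of dimension $4$ would act transitively on $S^4$, and $S^4$ would be parallelizable. So $\beta=0$, and (\ref{deriv}) gives $\cP_2(W)=0$.

The form $\alpha\in\Lambda^3X^\perp$ is a volume form of a $3$-plane $U$, and $\so(U)\subset K$. There is at most one such $U$, since $\dim K\le4$. Hence $\dim\cP(W)\le5$, and equality forces $K=\so(U)\oplus\so(U^\perp)$. Then $W$ is scalar on each of the three summands $\Lambda^2U$, $U\we U^\perp$ and $\Lambda^2U^\perp$, and the vanishing of its Ricci tensor determines it up to scale. So it is a multiple of the Weyl part of $R^\omega$, where $\omega$ is the volume form of $U^\perp$. This proves $(*)$.

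Let $n=4$ and $p=2$. Near $o$ we have the splitting $\CK^2=\CK^+\oplus\CK^-$ into self-dual and anti-self-dual forms, and we may assume $W^+\ne0$. The annihilator $K^+$ of $W^+$ in $\Lambda^2_+\cong\mathfrak{sl}_2(\C)$ has dimension at most one, as $W^+$ is a non-zero binary quartic. Any element of $\cP_1^+(W)$ thus vanishes on a hyperplane and is zero by Lemma~\ref{linear}. Then also $\cP^+_2(W)=0$, and $\dim\CK^+\le1$.

We have $\dim\cC_0^-=3$ and $\dim\cC_1^-=4$, and $\cC_2^-$ consists of the $\Psi_\gamma$ with $\gamma\in\Lambda^2_+$. To obtain $\dim\CK^-\le8$ it suffices to show that $\gamma\cdot W=0$ whenever $\Psi_\gamma$ is the leading term of a conformal Killing form $\psi$. For half conformally flat metrics this is contained in the integrability condition of \cite{DuT}, and we give a short direct argument. Evaluating (\ref{curv}) on $(X,Y)$, taking the trace over $Y$ and using $d^*\beta=0$, we obtain Tachibana's identity (cf.~\cite{Ta})
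\begin{equation}\label{tachibana}
(n-2)\,(\nabla_X\beta)(X)\;=\;\psi(X,\Ric\,X).
\end{equation}
After a conformal change we may assume $\Ric_o=0$. Then $\mathcal L_\beta g$ vanishes to third order at $o$. Since $\mathcal L_\beta R$ depends linearly on the $2$-jet of $\mathcal L_\beta g$, it vanishes at $o$. By (\ref{deriv}) we have $\beta=-2\,x\es\gamma+O(|x|^2)$. Hence $\gamma\cdot R_o=0$, and so $\gamma\cdot W=0$.
\qed

\section{The case of equality}

We will now show that the examples of Section~\ref{examples} are locally the only ones.

\begin{The}\label{equality}
Suppose that equality holds in Theorem~\ref{main}, and let $o$ be a point with $W_o\ne0$. If $(n,p)$ is one of $(4,2)$, $(6,2)$, $(6,4)$, then a neighbourhood of $o$ is conformal to an open subset of the complex projective or the complex hyperbolic space. In all other cases it is conformal to the product of a surface and a space of constant curvature.
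\end{The}
\proof
We replace $M$ by a small neighbourhood of $o$ on which $W$ has no zeros. Equality continues to hold there, and again we may assume $p\le n/2$.

We first treat the non-exceptional cases. By $(*)$ there is at each point an orthogonal splitting $TM=E\oplus U$ with $\dim E=2$, such that $W$ is a multiple of the Weyl part of $\omega\otimes\omega$, where $\omega$ is the volume form of $E$. On $\Lambda^2E$, $E\we U$ and $\Lambda^2U$ it has eigenvalues in the ratio $\binom{n-2}2:-\frac{n-3}2:1$. These are distinct, so the splitting is smooth and conformally invariant. Every conformal Killing form lies in $\ker\omega$ and can be written as
$$
\psi=\phi+\omega\we\chi,\qquad\phi\in\Gamma(\Lambda^pU),\quad\chi\in\Gamma(\Lambda^{p-2}U).
$$
By Proposition~\ref{leading}, at any point we can prescribe as leading term an arbitrary element of $\Lambda^pU$, or an arbitrary $\sigma_{\alpha_0,0}$ with $\alpha_0\in\Lambda^{p+1}U$.

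For $Y\in\Gamma(E)$ let $S(X,Y)$ be the $U$-component of $\nabla_XY$. For $Z_i\in\Gamma(U)$ we differentiate the equation $\psi(Y,Z_2,\ldots,Z_p)=0$ and get
\begin{equation}\label{S}
(X\es\alpha+X\we\beta)(Y,Z_2,\ldots,Z_p)+\phi(S(X,Y),Z_2,\ldots,Z_p)+\sum_i\psi(Y,\ldots,\nabla_XZ_i,\ldots)=0 .
\end{equation}
At a point where $\chi=0$ the sum vanishes, and the value of $\phi$ is still arbitrary. Take a null vector $X\in U\otimes\C$, put $Z_2=X$ and choose the other $Z_i$ orthogonal to $X$. Then the first term vanishes too, and so $S(X,Y)\we X\we Z_3\we\ldots\we Z_p=0$. As $p\le n-3$, this implies $S(X,Y)\in\C X$. The null cone of $U\otimes\C$ is irreducible and spans this space. Hence
$$
S(X,Y)=\theta(Y)\,X\qquad\mbox{for }X\in U,
$$
i.e.\ $U$ is integrable with umbilic leaves. Taking $X=Y$ in (\ref{S}) we see that $S(Y,Y)$ is the same for all unit vectors $Y\in E$. This means that the conformal class of $g|_E$ descends to the local leaf space $\Sigma$. After a conformal change the projection to $\Sigma$ is a Riemannian submersion. Then $S(Y,Y')=\omega(Y,Y')\,v$ on $E$, for a section $v$ of $U$.

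We claim that $v=0$. Let $Y_1,Y_2$ be an oriented orthonormal frame of $E$. For $X=Y_1$ and $Y=Y_2$ the sum in (\ref{S}) vanishes for every $\psi$, because $\nabla_{Y_1}Z_i$ is orthogonal to $Y_1$. Hence $\alpha(Y_1,Y_2,\ldots)|_U=-v\es\phi$. On the other hand, the covariant derivative of $\chi$ on a leaf in the direction $X\in U$ is $(\nabla_X\psi)(Y_1,Y_2,\ldots)|_U$. Inserting (\ref{ck}) and skew-symmetrizing, we obtain $d\chi=-(p-1)\,v\es\phi$ on each leaf. So $v\es\phi$ is closed along the leaves. At a point where $\psi$ has the leading term $\sigma_{\alpha_0,0}$, its exterior derivative is $-p\,v\es\alpha_0$. Since $\alpha_0\in\Lambda^{p+1}U$ is arbitrary and $p+1\le n-2$, the claim follows.

Thus $E$ is integrable with totally geodesic leaves. Locally $M=\Sigma\times F$ and $g=g_\Sigma+e^{2f}g_F$, where $f$ is a function on $M$ with $Yf=\theta(Y)$. Write $R-W$ in the form (\ref{ricci}). Both $R_{Y_1,Y_2}$ and $W_{Y_1,Y_2}$ preserve $E$, so $h$ preserves $E$ and $U$. For vector fields $X,X'$ on $F$ and $Y$ on $\Sigma$ it follows that $R_{X,X'}\in\Lambda^2U$, and therefore
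$$
0\;=\;R_{X,X'}Y\;=\;(XYf)\,X'-(X'Yf)\,X .
$$
So $f$ is the sum of a function on $\Sigma$ and a function on $F$, and $g$ is conformal to a product metric. For this product metric the equation $R_{X,Y}=0$ shows that $h$ is scalar on $U$. Then $R$ is scalar on $\Lambda^2U$, and $F$ has constant curvature by Schur's lemma.

If $(n,p)=(6,2)$, then by $(*)$ the Weyl tensor is at each point invariant under a group $\mathrm U(3)$. In particular $M$ is conformally Osserman, i.e.\ at each point the eigenvalues of $W(\cdot,X)X$ do not depend on the unit vector $X$. By a theorem of Y.~Nikolayevsky \cite[Theorem 1]{N}, a conformally Osserman manifold of dimension $n\ne3,4,16$ is locally conformal to a Euclidean space or to a symmetric space of rank one. Since $W\ne0$, only the two complex space forms remain.

Finally let $n=4$, with $W^+$ nowhere zero. The proof of Theorem~\ref{main} shows that $\dim\CK^-=8$, which forces $W^-=0$. It also shows that $\CK^+$ is spanned by a form $\psi$ without zeros. We choose $g$ in the conformal class such that $|\psi|$ is constant. Then $0=\la\nabla_X\psi,\psi\ra=2\psi(X,\beta)$, so that $\psi$ is parallel and $g$ is K\"ahler (cf.~\cite{P}). In particular $|W|$ is a constant multiple of $|s|$, where $s$ is the scalar curvature.

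A.~Derdzi\'nski \cite{D} proved that for a K\"ahler surface with $W^-=0$ the metric $g'=s^{-2}g$ is Einstein where $s\ne0$. By (\ref{tachibana}), the vector fields $\beta$ of the conformal Killing forms of $g'$ are Killing. They span each tangent space, since every non-zero element of $\cC_1^-$ occurs as a leading term. Hence $|W|_{g'}$, which is a constant multiple of $|s|^3$, is constant. So $g$ is K\"ahler--Einstein with $W^-=0$, i.e.\ it has constant holomorphic sectional curvature.
\qed

\section{Further results}\label{further}

Most of our arguments took place in the complexified tangent space. They also give the sharp bounds for indefinite metrics, although here we do not classify the extremal ones.

\begin{The}\label{indef}
Let $2\le p\le n-2$ and fix an indefinite signature. The maximum of $\dim\CK^p(M)$ over all connected $n$-manifolds of this signature which are not conformally flat is
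\begin{enumerate}
\item $B(n,p)$ in Lorentzian signature,
\item $9$ in signature $(2,2)$,
\item $B(n,p)+5\binom{n-4}{p-2}$ in all other cases.
\end{enumerate}
\end{The}
\proof
The proof of Theorem~\ref{main} for $n=4$ does not use the signature. In signature $(2,2)$ its bound $9$ is attained by an indefinite complex space form, according to Proposition~\ref{cp}. In Lorentzian signature $W^+$ and $W^-$ are complex conjugate. So both are non-zero, and the bound is $2=B(4,2)$. Proposition~\ref{product} provides the Lorentzian examples in all dimensions. From now on let $n\ge5$, and let $W\ne0$ be the Weyl tensor at some point.

In Lorentzian signature the real null vectors are Zariski dense in the complex null cone. Hence there is a real null vector $l$ such that $q_W$ does not vanish on all isotropic planes containing $l$. We choose a real $k$ and define $V'$ and $g_t$ as in the proof of Proposition~\ref{squares}. The trace-free form $a(y,y')=\la W(l\we y),l\we y'\ra$ on $V'$ is non-zero. It is diagonal in a real orthonormal basis $\{e_i\}$, with eigenvalues $a_i$. As $t\to0$, the tensors $t^2g_tW$ tend to the Weyl tensor
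$$
W'\;=\;\sum_ia_i\,(k\we e_i)\otimes(k\we e_i),
$$
and it suffices to estimate $\dim\cP(W')$. The tensor $\sum_i(k\we e_i)\otimes(k\we e_i)$ has the form (\ref{ricci}) with $h=k\otimes k$. So if all but one of the $a_i$ coincide, Lemma~\ref{decomposable} gives $\dim\cP(W')=B(n,p)$.

Otherwise $a$ is not the sum of a multiple of the metric and a form of rank one, and so $q_{W'}$ is not a square. For $n\ge6$ we apply Propositions \ref{dichotomy} and \ref{generic}. In the case $(6,3)$ we use in addition that $W'$ is invariant under a reflection, so that both spaces $\cP^\pm(W')$ have dimension at most $3$.

For $n=5$ the three $a_i$ are distinct. An element of $K(W')$ preserves the image of $W'$ and therefore the line $\C k$. Modulo $k\we V'$ it is of the form $c\,l\we k+\rho$ with $\rho\in\so(V')$, and $2ca+[\rho,a]=0$. This implies $c=0$ and $\rho=0$. So $K(W')=k\we V'$, which is contained in each $\ker(k\we e_i)$. By Lemma~\ref{decomposable} the elements of $\cP_1(W')$ vanish on $k^\perp$, and by Lemma~\ref{linear} they are zero. Thus $\dim\cP(W')=3$.

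In the remaining signatures we follow the method of \cite{KT}. The Weyl tensors form an irreducible $\SO(V)$-module, so $W$ degenerates to the highest weight vector $\xi\otimes\xi$, where $\xi$ is the bivector of an isotropic plane. For $r=2$ the polynomials of Lemma~\ref{count} add up to $(t^{-1}+t^2)(1+t)^3+5t^2$. Together with Lemma~\ref{decomposable} this gives the upper bound.

To see that it is attained, consider on $\R^n$ the metric
$$
g\;=\;2\,dx_1dy_1+2\,dx_2dy_2+x_1^2\,dx_2^2+\sum_{i=1}^{n-4}\pm\,dz_i^2
$$
(cf.~\cite{KT}, \cite{GrS}). The form $\xi=dx_1\we dx_2$ is parallel, and the curvature is a non-zero multiple of $\xi\otimes\xi$. The spaces $\cP(\ker\xi)$ form a bundle of polynomial maps on the tangent spaces, which is preserved by $\nabla$ and by the fibre derivatives $\partial_X$. Since $\nabla$ is torsion free, the curvature of the connection $\nabla_X-\partial_X$ is the natural action of $R_{X,Y}$. It vanishes by Lemma~\ref{decomposable}. For a parallel section with homogeneous components $\Psi_0,\Psi_1,\Psi_2$ we have $\nabla_X\Psi_j=\partial_X\Psi_{j+1}$. So $\Psi_0$ is a conformal Killing form, and it determines the section. Hence $\dim\CK^p(\R^n,g)=\dim\cP(\ker\xi)$.
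\qed

\appendix
\section{Proof of Lemma~\ref{linear}}

For a non-null vector $X$ the images of $X\es$ and $X\we$ intersect trivially. A subspace $H$ which is not isotropic is spanned by non-null vectors. Hence $X\es\alpha=0=X\we\beta$ on $H$, i.e.\ $\alpha\in\Lambda^{p+1}H^\perp$ and $\beta$ is divisible by a volume element of $H$. This proves the first part.

For the second part we use the Lefschetz decomposition
$$
\Lambda(N\oplus N^*)\;=\;\bigoplus_{i+i'+j\le r}\Omega^j\we\Lambda_0^{i,i'} .
$$
Here $\Lambda_0^{i,i'}\subset\Lambda^iN\otimes\Lambda^{i'}N^*$ is the irreducible $\mathrm{GL}(N)$-module whose highest weight has $i$ entries $1$, $i'$ entries $-1$ and all other entries zero. Multiplication by $\Omega^j$ is injective on this module for $i+i'+j\le r$ and zero otherwise. This gives the last two assertions of the lemma. The pairs $[j,\nu]$ are solutions, since $X\es(\Omega^j\we\nu)=j\,X\we\Omega^{j-1}\we\nu$ for $X\in N$.

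Conversely, the forms $\beta$ occurring in solutions constitute a $\mathrm{GL}(N)$-module. Contracting the equation with $X$ gives $X\we(X\es\beta)=0$ for all $X\in N$. Let $\{k_a\}$ and $\{k_a^*\}$ be dual bases of $N$ and $N^*$. The operator $\beta\mapsto k_a\we(k_a\es\beta)$ is injective on the span of the monomials containing $k_a^*$ but not $k_a$. So no weight of our module has an entry $-1$, and only summands with $i'=0$ occur in $\beta$. After subtracting pairs $[j,\nu]$ with $j\ge1$ we may therefore assume $\beta=0$. Then $\alpha\in\Lambda N^\perp=\Lambda N\otimes\Lambda U$, and the solution is $[0,\alpha]$.
\qed

\end{document}
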